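# Contagion and the Worst Case for Unanimous Consent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deal takes place only if all of $n$ agents accept it. An observer knows the distribution of their values but not their information. How much trade and surplus can she guarantee in the best equilibrium? For two agents, Carroll (2016) obtained a bound that is sharp under known aggregate gains, where the worst case is a public signal. We determine the guarantee exactly for any number of agents and any integrable distribution of values. Unless values are purely common, private information lets each agent's expected loss block beneficial deals separately, so a state in which $k$ agents lose is used $k$ times. The guarantee can therefore jump at common values, and public signals are generally not the worst case. Divisibility removes the additional loss. The rule that executes the smallest of the quantities named by the agents attains the public-signal guarantee, and no mechanism with veto rights and without transfers guarantees more.

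*JEL classification numbers*: C72, D72, D82.

## 1 Introduction

Suppose that a deal goes ahead only if every party consents, as with a sale at a posted price or a unanimous committee decision. A party's consent matters only when the others consent, so she must ask what their consent reveals. Rejection by some types can make acceptance unattractive to other types, who reject in turn. The reach of this contagious adverse selection (Morris and Shin, 2012) depends on the information structure, which an outside observer rarely knows.

For an illustration, take a committee of twelve and a project that is bad with probability $1/13$. Each member gains $1$ from a good project and loses $1$ from a bad one. Whatever the members know, some equilibrium adopts the project with probability at least $11/13$. The worst case is a public signal that pools the bad projects with almost as many good ones.

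Now let one member's gain from a good project be $1$ or $0.999$, with equal probability. The members still agree about every project, and public signals can do hardly more harm than before. Yet there are information structures under which the probability of adoption is arbitrarily close to zero in every equilibrium. The same bad projects deter all twelve members, and each member blocks a different twelfth of the good projects.

This paper solves the general problem behind the example. The *guarantee* is the value of the best equilibrium under the worst information structure. The objective may be the probability of trade, any other nonnegative value of trade, total surplus, or a nonnegative weighted sum of payoffs.

We first compute the guarantee. Give each agent a budget equal to her expected loss. Remove all deals that are not mutually beneficial, and let each agent block beneficial deals whose value to her does not exceed her budget. Unless values are purely common, the guarantee is the lowest value that the remaining deals can have. With common values, it is the guarantee against public signals.

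We then show exactly when private information does more harm than public information, and how to prevent that harm. Let each agent name the largest fraction of the deal that she will accept, and execute the smallest fraction named. This rule uses neither the prior nor the objective. It has the highest guarantee of all mechanisms with veto rights and without transfers.

Section 2 develops the example, and Section 3 states the general results. Section 4 applies them to trading rules. Section 5 discusses extensions and limitations, and Section 6 concludes.

### 1.1 Related literature

The closest paper is Carroll (2016), which introduced this problem for two agents. Carroll bounds the loss from contagion uniformly over information structures. He shows that the bound is sharp under an assumption of known aggregate gains, which excludes states in which both agents lose. This leaves the exact guarantee undetermined for deals that may be bad for both sides. Our Proposition 1 adapts his argument, in which types are forced to accept and then released, to $n$ agents, and keeps track of each agent's payoff. Our main contributions are the matching construction in Proposition 2 and the optimal mechanism in Proposition 6.

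Bounds on contagion go back to Kajii and Morris (1997). Oyama and Takahashi (2020) and Morris et al. (2024) obtain exact results for binary-action supermodular games. Our game is not supermodular, because another agent's acceptance encourages acceptance in good states and discourages it in bad ones. Bayes correlated equilibrium (Bergemann and Morris, 2016) does not answer our question either, since no trade is always an equilibrium outcome.

Feddersen and Pesendorfer (1998) study unanimous voting with conditionally independent signals. McLennan (1998) observes that a profile maximizing a common payoff is an equilibrium, and we use this observation for common values. For markets in which a trader chooses the price, Kartik and Zhong (2026) characterize equilibrium payoffs across information structures, and Durvasula and Roughgarden (2026) bound equilibrium inefficiency under regularity conditions.

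We borrow two further techniques. Simulating logic gates by players, and averaging over shifted readings to tolerate ambiguous ones, come from Daskalakis et al. (2009) and Chen et al. (2009). Deriving a guarantee from local upward deviations follows Du (2018) and Brooks and Du (2021, 2024).

## 2 A committee example

There are $n\ge2$ members. With probability $p\in(0,1)$, the project is bad and is worth $-1$ to everyone. Otherwise it is worth $1$ to members $2,\dots,n$, and it is worth $1$ or $1-\delta$ to member 1 with equal probability, where $\delta\in[0,1)$. The objective is the probability of adoption. The claims below are special cases of Propositions 3 and 6.

**Claim 1.** *If $\delta=0$, the guarantee is $\max\{0,1-2p\}$.*

A profile maximizing the common payoff is an equilibrium, and it does at least as well as always adopting. It therefore rejects no more good projects than bad ones. A public signal can come arbitrarily close to this bound.

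**Claim 2.** *If $\delta>0$, the guarantee is at most $\max\{0,1-(n+1)p\}$, and it converges to this number as $\delta\downarrow0$.*

Here is an informal account for $n=2$ and $p=1/3$. Split the good projects into two halves. Member 1 has many types. Each of them has a *partner*, a type of member 2 whom she meets in the first half of the good projects. Every other type of member 2 is a *list*. A list names $d$ types of member 1 whom it meets when the project is bad, and $d$ types whom it meets in the second half of the good projects. All lists are equally likely.

When $d$ is large, almost every list is nearly indifferent, whatever member 1 does. Small payoff changes can then steer the lists. Single out the first type of member 1 who accepts with positive probability, and steer the lists to accept only if they meet her in a bad project. She now faces almost all of her bad projects but only about half of her good ones, so one more small push makes her reject. Hence no type of member 1 accepts. The bad projects have been used twice, once to keep the lists indifferent and once to deter member 1.

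The pushes must come from the information structure itself. We add rare types that respond to equilibrium behavior and work as a logic circuit. Such a circuit must influence the other types much more through its outputs than through its inputs. With common values, any two types influence each other equally. Any $\delta>0$ creates a slight asymmetry, which a long chain of types can amplify.

**Claim 3.** *Suppose that each member names an adoption probability and the smallest one is used. Then the guarantee is at least $1-p-p/(1-\delta)$ for every $n$.*

As $\delta\downarrow0$, this rule recovers the guarantee of Claim 1.

## 3 Main results

This section presents the model and the characterization. The proofs are in the appendices.

There are $n\ge2$ agents and a probability space $(\Omega,P)$. In state $\omega$, agent $i$ receives $v_i(\omega)$ if all agents accept, and $0$ otherwise. Each $v_i$ is integrable, and all functions on $\Omega$ are taken to be measurable. Write $v_i^\pm=\max\{\pm v_i,0\}$ and
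$$\ell_i=E[v_i^-],\qquad M=\{\omega: v_i(\omega)>0\text{ for all }i\}.$$
Thus $\ell_i$ is agent $i$'s expected loss, and $M$ is the set of mutually beneficial states. We assume that $\ell_i>0$ for all $i$. Section 5.1 explains why agents who never lose can be omitted. Values are *common* if there are constants $c_i>0$ such that $v_i=c_iv_1$ almost surely for all $i$.

An *information structure* consists of disjoint finite sets of types $T_1,\dots,T_n$ and a probability distribution $\pi(\cdot|\omega)$ on $\prod_iT_i$ for each state. Each agent observes her own type. The structure is *public* if all agents observe the same signal. A strategy profile $\sigma$ assigns an acceptance probability to every type. The *gain* of type $u\in T_i$ is
$$f(u)=\sum_{t:\,t_i=u}E[v_i\pi(t|\cdot)]\prod_{j\ne i}\sigma(t_j).\tag{1}$$
The profile is an *equilibrium* if $\sigma(u)=1$ whenever $f(u)>0$, and $\sigma(u)=0$ whenever $f(u)<0$. Its *outcome* is the probability of trade,
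$$x(\omega)=\sum_t\pi(t|\omega)\prod_i\sigma(t_i).$$

An *objective* is an integrable function $w$. Its *guarantee* is
$$V(w)=\inf_{\text{information structures}}\ \sup_{\text{equilibria}}E[wx].$$
We call $w$ *admissible* if $w\ge\sum_i\alpha_iv_i$ for some $\alpha\in\mathbb R^n_+$. This covers every nonnegative objective, each agent's payoff, and total surplus.

Our benchmark is the guarantee against public signals. Define
$$W(w)=\max\Big\{0,\ \max_{\lambda\in\mathbb R^n_+}E\big[\min\{w,\lambda_1v_1,\dots,\lambda_nv_n\}\big]\Big\}.\tag{2}$$

**Lemma 1.** *If the infimum defining $V(w)$ is restricted to public information structures, it equals $W(w)$. In particular, $0\le V(w)\le W(w)$.*

To describe the effect of private information, consider functions $r_1,\dots,r_n\ge0$ such that
$$\sum_ir_i\le1_M,\qquad E[v_ir_i]\le\ell_i\quad\text{for each }i.\tag{3}$$
We interpret $r_i$ as the beneficial deals that agent $i$ blocks. We call $y=1_M-\sum_ir_i$ a *residual* and write $Y$ for the set of residuals. Some residual always survives.

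**Proposition 1.** *For every information structure, there are an equilibrium outcome $x$ and a residual $y\in Y$ such that $x\ge y$ and $E[v_ix]\ge E[v_iy]$ for all $i$.*

In (3), a state in which several agents lose contributes to the budget of each of them. This may seem too generous, since once one agent rejects in that state, the others have nothing to fear from it. Our main result is that all the budgets can nevertheless be spent.

**Proposition 2.** *Suppose that values are not common. For every $y\in Y$ and $\varepsilon>0$, there is an information structure under which every equilibrium outcome satisfies $x\le y+\varepsilon$ almost surely.*

Together, these results determine the guarantee.

**Proposition 3.** *Let $w$ be admissible. If values are common, then $V(w)=W(w)$. Otherwise,*
$$V(w)=\inf_{y\in Y}E[wy]=\max_{\lambda\in\mathbb R^n_+}\Big\{E\big[1_M\min\{w,\lambda_1v_1,\dots,\lambda_nv_n\}\big]-E\Big[\sum_i\lambda_iv_i^-\Big]\Big\}.\tag{4}$$

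For $w\ge0$, formula (2) is formula (4) with $\sum_i\lambda_iv_i^-$ replaced by $\max_i\lambda_iv_i^-$. A public signal can exploit only one agent's loss in each state, whereas private signals can exploit all of them. This comparison identifies exactly when public signals are the worst case.

**Corollary 4.** *Let $w$ be admissible. Then $V(w)=W(w)$ if and only if at least one of the following holds: (i) values are common; (ii) almost surely, at most one agent has a negative value; (iii) $W(w)=0$.*

With two agents, case (ii) includes Carroll's setting of known aggregate gains.

## 4 Applications to trading rules

### Market breakdown

We first ask when information can eliminate almost all trade.

**Corollary 5.** *Suppose that values are not common, and let $w$ be admissible and strictly positive on $M$. Then $V(w)=0$ if and only if*
$$E\big[\min_i\lambda_iv_i^+\big]\le\sum_i\lambda_i\ell_i\quad\text{for all }\lambda\in\mathbb R^n_+.\tag{5}$$

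In particular, a positive surplus can be guaranteed exactly when a positive probability of trade can be.

Consider a buyer and a seller at a posted price. Let their net values be jointly normal, each with mean $\mu>0$ and variance $1$, and with correlation $\rho$. If $\rho=1$, values are common and the surplus guarantee is $2\mu$. If $\rho<1$, the left side of (5) is at most $(\mu+\ell_1)\min_i\lambda_i$, and the right side is at least $2\ell_1\min_i\lambda_i$. So (5) holds whenever $\mu\le\ell_1$, which is the case for $\mu\le0.27$. For such $\mu$, the surplus guarantee is zero at every $\rho<1$.

### Divisible deals

A *veto mechanism* gives each agent a measurable space of messages and specifies a measurable probability of trade $Q(m_1,\dots,m_n)\in[0,1]$. Each agent has a message that makes $Q$ zero regardless of the other messages. Agent $i$'s payoff is $v_iQ$, so $Q$ can also be read as a quantity traded on fixed terms. The guarantee of a mechanism is defined as before, using its Bayesian Nash equilibria.

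The *minimum rule* has messages in $[0,1]$ and $Q(m)=\min_im_i$. The acceptance game is its restriction to the messages $0$ and $1$.

**Proposition 6.** *For every integrable $w$, the guarantee of the minimum rule is $W(w)$, and no veto mechanism has a higher guarantee.*

For admissible objectives, accept-or-reject voting is therefore an optimal veto mechanism in precisely the three cases of Corollary 4. In the normal example, taking $\lambda_1=\lambda_2=2$ in (2) shows that the minimum rule guarantees a surplus of at least $2\mu-2\sqrt{(1-\rho)/\pi}$. This tends to $2\mu$ as $\rho\uparrow1$, even when the acceptance game guarantees nothing.

## 5 Discussion

### 5.1 Agents who never lose and other voting rules

Suppose that $\ell_i=0$. Always accepting is then a best response for agent $i$, so every equilibrium of the game without her extends to the full game. Conversely, give her no information. If she accepts with positive probability, the others must play an equilibrium of the game without her, and her strategy only scales its outcome down. Removing her therefore leaves the guarantee of an admissible objective unchanged.

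The same reasoning applies to any monotone voting rule when $w\ge0$. Call an agent a veto player if she belongs to every winning coalition. If all the other agents always accept, none of them is ever pivotal. If they are uninformed, they can only scale the outcome down. The guarantee is thus that of the acceptance game among the veto players.

### 5.2 Equilibrium selection

Proposition 2 covers all equilibria, so no refinement can avoid it. The positive results concern the best equilibrium, as they must, since vetoing by everyone is always an equilibrium.

Selection becomes unnecessary if the veto is slightly weakened. Appendix E uses the rules
$$Q_k(m)=1-\Big(\frac1n\sum_i(1-m_i)^k\Big)^{1/k},\qquad k\ge2,\tag{6}$$
under which any agent can hold the probability of trade to at most $(\ln n)/k$. The proof shows that, whenever $W(w)>0$, every equilibrium of $Q_k$ yields at least $W(w)$ under every information structure.

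### 5.3 Limitations

The information structures in Proposition 2 are finite but very large, and we do not determine how many types are needed. Formula (4) is proved only for admissible objectives. Proposition 6 holds the terms of the deal fixed and does not cover mechanisms with transfers.

## 6 Conclusion

Under unanimous consent, the worst case of contagion is described by one budget constraint per agent. Except under common values, all the budgets can be exhausted together, even when they come from the same states. Near agreement among the agents therefore offers much less protection than exact agreement. Letting the agents consent to a fraction of the deal removes this fragility and limits the worst-case loss to that of a public signal.

## Appendix A. Proof of Lemma 1

We use Lagrange duality in the following form (Luenberger, 1969, Section 8.6). Let $g_0,\dots,g_n$ be real convex functions on a convex set, and suppose that $g_1,\dots,g_n$ are all negative at some point. If $\inf\{g_0: g_1,\dots,g_n\le0\}$ is finite, it equals $\max_{\lambda\ge0}\inf(g_0+\sum_i\lambda_ig_i)$, and the maximum is attained.

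Define
$$X=\Big\{1-\sum_ir_i\ :\ r_i\ge0,\ \sum_ir_i\le1,\ E[v_ir_i]\le0\text{ for all }i\Big\}.$$
The functions $r_i^0=1_{\{v_i<0\}}/n$ satisfy the expectation constraints strictly. Duality and pointwise minimization of the Lagrangian give
$$W(w)=\max\Big\{0,\inf_{x\in X}E[wx]\Big\}.\tag{A.1}$$

Fix a public signal. Let everyone accept when all conditional expected values are nonnegative, and let everyone reject otherwise. This is an equilibrium. Its outcome is in $X$: let $r_i(\omega)$ be the probability of the signals at which $i$ is the first agent with a negative conditional expected value. No trade is also an equilibrium outcome, so the best equilibrium yields at least $W(w)$.

Conversely, take $x=1-\sum_ir_i\in X$ and $\varepsilon\in(0,1)$. Put $r_i'=(1-\varepsilon)r_i+\varepsilon r_i^0$ and $x'=1-\sum_ir_i'$. Publicly announce $i$ with probability $r_i'(\omega)$, and announce $0$ with probability $x'(\omega)$. Given the announcement, the probability of trade does not depend on the state. In equilibrium, it is zero after announcement $i$, because $E[v_ir_i']<0$ and agent $i$ can prevent trade. Every equilibrium therefore yields at most $\max\{0,E[wx']\}$. Since $|x'-x|\le\varepsilon$, the lemma follows from (A.1). ∎

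The last paragraph applies without change to every veto mechanism.

## Appendix B. Proof of Proposition 1

We follow the releasing argument of Carroll (2016). Begin by forcing every type to accept. At each step, choose an equilibrium of the finite game in which the forced types must accept and the others are free. If some forced type has a negative gain, release one such type and repeat. The procedure stops at a profile $\sigma$ in which all remaining forced types have nonnegative gains. This profile is an equilibrium of the original game. Let $x$ be its outcome.

Conditional on $\omega$, define the following probabilities:

- $z(\omega)$ is the probability that none of the $n$ realized types is ever released.
- $s_i(\omega)$ is the probability that some realized type is released, and that agent $i$'s is the first of them.
- $h_i(\omega)$ is the probability that agent $i$'s type is never released.

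Then $z+\sum_is_i=1$ and $x\ge z$. Put $e_i=E[v_i^-h_i]$ and $G_i=E[v_iz1_M]$.

When a type $u\in T_i$ is released, its gain is negative, and the types that are still forced accept with certainty. Hence
$$\sum_{\substack{t:\,t_i=u,\\ t_j\text{ still forced for all }j\ne i}}E[v_i^+\pi(t|\cdot)]\ <\ \sum_{t:\,t_i=u}E[v_i^-\pi(t|\cdot)].$$
Summing over the released types of agent $i$ gives
$$E[v_i^+s_i]\le\ell_i-e_i.\tag{B.1}$$
Under $\sigma$, we have $E[v_ix]=\sum_{u\in T_i}\sigma(u)f(u)$, and every term is nonnegative. The types never released contribute at least $E[v_i^+z]-e_i$. Thus
$$E[v_ix]\ge\max\{0,G_i-e_i\}.\tag{B.2}$$

Choose $\theta\in\mathbb R^n_+$ to maximize $\sum_i\theta_i$ subject to $\sum_i\theta_i\le1$ and $\theta_iG_i\le e_i$ for all $i$. By (B.1), the functions $r_i=(s_i+\theta_iz)1_M$ satisfy (3). Their residual is $y=(1-\sum_j\theta_j)z1_M\le x$.

If $\sum_j\theta_j=1$, then $y=0$. Otherwise, maximality gives $\theta_iG_i=e_i$ for every $i$, so $E[v_iy]\le G_i-e_i$. In both cases, (B.2) gives $E[v_ix]\ge E[v_iy]$. ∎

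## Appendix C. Proof of Proposition 2

Suppose first that $P(M)=0$. Publicly name an agent chosen uniformly from those with $v_i\le0$. The named agent has a negative conditional expected value, so no equilibrium has trade. For the rest of this appendix, assume that $P(M)>0$ and that values are not common.

It is convenient to work with information structures that are not normalized. A *network* consists of finite type sets and finitely many *edges* $(t,\phi)$. Here $t$ is a profile of types, one per agent, and the *weight* $\phi:\Omega\to\mathbb R_+$ is bounded. The edge adds $E[v_i\phi]\prod_{j\ne i}\sigma(t_j)$ to the gain of $t_i$. Equilibrium is defined as in Section 3.

An edge is *active* if all its types accept with positive probability. The *load* of a set of edges is the sum of their weights. Its *size* is the sum of the suprema of their weights, and is an upper bound on its load. A network with load $1$ is an information structure. Multiplying all weights by one positive constant does not change the equilibria.

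We need two lemmas. The first shows that nearly indifferent types can be steered at little cost.

Fix $\zeta>0$. A *test* is a pair $(u',\tau)$ of a type and a number. Its result under $\sigma$ is $1$ if $\sigma(u')\ge\tau$, and $0$ otherwise. The test is *clear* if $|\sigma(u')-\tau|\ge\zeta$. An *order* for a type $u$ consists of a tolerance $\kappa_u>0$, a finite and possibly empty collection of tests, and a function from their results to $\{\text{accept},\text{reject}\}$.

**Lemma A.** *There is a constant $K$, depending only on $P$ and $v$, with the following property. Take any network $N$, any $\zeta>0$, and orders for some of the types of $N$. One can add types, and edges with load at most $K\sum_u\kappa_u$, so that the following holds in every equilibrium of the enlarged network in which some edge of $N$ is active. If all tests in the order of $u$ are clear, then*

- *$\sigma(u)=1$ if the order says "accept" and $f_N(u)\ge-\kappa_u$;*
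- *$\sigma(u)=0$ if the order says "reject" and $f_N(u)\le\kappa_u$.*

*Here $f_N(u)$ is the part of the gain of $u$ that comes from edges of $N$.*

*Proof.* Constants implicit in $O(\cdot)$ depend only on $P$ and $v$.

*Step 1: links.* Give each agent $i$ a new type $o_i$, called her *anchor*. Until Step 4, suppose that all anchors accept with certainty.

An edge consisting of one type and $n-1$ anchors adds a constant to that type's gain. A *link* is an edge consisting of two types of different agents and $n-2$ anchors. It adds to the gain of each end a coefficient times the acceptance probability of the other end.

By using multiples of $1_M$ or $1_{\{v_i<0\}}$ as weights, we can prescribe any real number $c$ for a constant term, or for one of the two coefficients of a link. The size of the edge and the other coefficient are then $O(|c|)$.

We also need two special weights. Since $P(M)>0$ and values are not common, some two agents $i_1,i_2$ have linearly independent values. Let $\psi=1_M$ and $e=E[v\psi]$, a strictly positive vector. There is an event $J$ with $E[(e_{i_2}v_{i_1}-e_{i_1}v_{i_2})1_J]\ne0$. Let $\psi'=1_M+\delta1_J$, where $\delta>0$ is small enough that $e'=E[v\psi']$ is strictly positive. After exchanging $i_1$ and $i_2$ if necessary,
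$$\chi\equiv\frac{e_{i_2}}{e_{i_1}}\cdot\frac{e'_{i_1}}{e'_{i_2}}>1.$$
Fix $\theta\in(0,1)$ with $\theta^2\chi>1$.

*Step 2: circuits.* For each order, take an acyclic Boolean circuit that computes it, with output $1$ meaning "accept." Represent each gate by a new type of agent $i_1$ or $i_2$. By inserting copy gates, we can arrange that the two ends of every wire belong to different agents, including wires that start at a tested type.

Using links and constant terms, give gate $g$ a gain of $s_g>0$ times the following expression, where $g'$ and $g''$ are its inputs.

| Gate | Expression |
|---|---|
| test $(u',\tau)$ | $\sigma(u')-\tau$ |
| copy | $\sigma(g')-1/2$ |
| not | $1/2-\sigma(g')$ |
| and | $\sigma(g')+\sigma(g'')-3/2$ |
| constant | $\pm1/2$ |

Put $\zeta'=\min\{\zeta,1/2\}$. If the test is clear, or the inputs are in $\{0,1\}$, the expression has the correct sign and absolute value at least $\zeta'$.

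The links leaving $g$ also affect its gain. Choose the scales to decrease so quickly along the circuit that this effect is less than $s_g\zeta'/2$ in absolute value. Then multiply all scales by a common small factor. We choose it so that all the circuits together have size at most $\sum_u\kappa_u$, and change the gain of each type $u$ with an order by less than $\kappa_u/2$.

*Step 3: amplifiers.* Fix a type $u$ with an order, and let $h_0$ be the output gate of its circuit. Add types $h_1,\dots,h_L$ so that the agents of $h_0,\dots,h_L$ alternate between $i_1$ and $i_2$. Choose the parity of $L$ so that $h_L$ and $u$ belong to different agents.

Link $h_L$ to $u$ by a multiple of $1_M$, with coefficient $4\kappa_u$ for $u$. Give $u$ the constant term $-2\kappa_u$. Let $R_L>0$ be the coefficient of this link for $h_L$, so that $R_L=O(\kappa_u)$.

For $l=L,\dots,1$, link $h_{l-1}$ to $h_l$ with coefficient $A_l=R_l/\theta$ for $h_l$. Use a multiple of $\psi$ if $h_l$ belongs to $i_2$, and a multiple of $\psi'$ otherwise. Let $R_{l-1}>0$ be the coefficient of this link for $h_{l-1}$. Give $h_l$ the constant term $-(1+\theta)A_l/2$. Writing $h_{L+1}=u$, the gain of $h_l$ is
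$$A_l\Big(\sigma(h_{l-1})+\theta\sigma(h_{l+1})-\frac{1+\theta}2\Big).$$
This is positive if $\sigma(h_{l-1})=1$ and negative if $\sigma(h_{l-1})=0$, whatever $h_{l+1}$ does.

The ratios $A_l/R_{l-1}$ alternate between $e_{i_2}/e_{i_1}$ and $e'_{i_1}/e'_{i_2}$, so $R_{l-2}=R_l/(\theta^2\chi)$. The chain therefore has size $O(\kappa_u)$ uniformly in $L$, and $R_0\to0$ as $L\to\infty$. Choose $L$ so that $R_0<s_{h_0}\zeta'/2$.

Suppose that all tests of $u$ are clear. By induction along the circuit and the chain, every gate takes its correct Boolean value in equilibrium, and $\sigma(h_L)$ equals the output. The chain thus adds $2\kappa_u$ to the gain of $u$ if the order says "accept," and $-2\kappa_u$ otherwise.

*Step 4: anchors.* Give each agent $i$ one more type $o_i'$. For each $i$, add the edge with profile $(o_i,o'_{-i})$ and weight $c1_M$. The edges of Steps 2 and 3 have size $O(\sum_u\kappa_u)$. So we can choose $c=O(\sum_u\kappa_u)$ such that, for each $i$, $cE[v_i1_M]$ exceeds their largest possible effect on the gain of $o_i$.

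For each edge $(t,\phi)$ of $N$ and each $k=1,\dots,n$, add an edge with profile $(o_1',\dots,o_k',t_{k+1},\dots,t_n)$ and weight $\delta'1_M$. Take $\delta'>0$ so small that these edges have size at most $\sum_u\kappa_u$, and change the gain of each type $u$ with an order by less than $\kappa_u/2$.

Every edge containing $o_k'$ makes a nonnegative contribution to its gain. If an edge $(t,\phi)$ of $N$ is active, then $o_1'$ has a positive gain and accepts. It follows in turn that $o_2',\dots,o_n'$ accept. By the choice of $c$, all anchors then accept, as we supposed.

Consequently, when the tests of $u$ are clear, its gain differs by less than $\kappa_u$ from $f_N(u)+2\kappa_u$ or $f_N(u)-2\kappa_u$, according to its order. This proves both implications. The added edges have size $O(\sum_u\kappa_u)$. ∎

The second lemma lets several agents spend losses that come from the same states.

**Lemma B.** *Let $S$ be a nonempty set of agents, and let $\phi_0$ and $(\phi_i)_{i\in S}$ be bounded nonnegative functions. Suppose that, for all $i,j\in S$,*
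$$B_i\equiv-E[v_i\phi_0]>0,\qquad H_{ij}\equiv E[v_i\phi_j]\ge0,\qquad H_{ii}\le B_i.$$
*For every $\varepsilon>0$, there is a network consisting of main edges with load $\phi_0+\sum_{i\in S}\phi_i$ and auxiliary edges with load at most $\varepsilon$, such that no main edge is active in any equilibrium.*

*Proof.* Relabel the agents so that $S=\{1,\dots,m\}$. If $\sum_jH_{mj}<B_m$, a single edge with weight $\phi_0+\sum_j\phi_j$ suffices, because it has negative value for agent $m$. Otherwise, move a common fraction of $\phi_1,\dots,\phi_{m-1}$ into $\phi_m$ so that
$$H_{mm}=B_m.\tag{C.1}$$
This preserves the hypotheses and the total load.

Let $H$ be the largest of the numbers $B_i$ and $H_{ij}$. Fix $\kappa>0$ with $Kn^2\kappa\le\varepsilon$, and let $d>H/\kappa$ be a large integer. Below, $o(1)$ denotes a quantity bounded in absolute value by a function of $(d,n,H)$ that tends to zero as $d\to\infty$.

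*Step 1: types.* Let $Z_0=\{0,1\}$. For $k=1,\dots,m$, let
$$U_k=Z_{k-1}^{2d},\qquad Z_k=U_k\times\{1,\dots,d\}.$$
We call $u\in U_k$ a *list*. Its *bad entries* are its first $d$ coordinates $b_1(u),\dots,b_d(u)$. Its *good entries* are the remaining coordinates $g_1(u),\dots,g_d(u)$.

Let $\Gamma=d|U_m|$, and call $0,\dots,\Gamma-1$ *labels*. A *node* of level $k$ is a sequence $\nu$ of $k-1$ labels. If $k<m$, its children are the nodes $\nu\gamma$ obtained by appending a label $\gamma$. The root $\varnothing$ has level 1.

The *main types* of agent $k\in S$ are the pairs $(\nu,u)$, where $\nu$ has level $k$ and $u\in U_k$. For each such pair, each of the agents $k+1,\dots,m$ has a separate *partner* type. Each agent outside $S$ has a single type.

*Step 2: main edges.* A *bad step* from $z\in Z_{k-1}$ produces a random element $(u,j)\in Z_k$ as follows. Draw $j$ uniformly, set $b_j(u)=z$, and draw the other $2d-1$ entries independently and uniformly. A *good step* does the same with $g_j(u)=z$ in place of $b_j(u)=z$. If $z$ is uniform, either step produces a uniform element of $Z_k$.

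We define lotteries $0,1,\dots,m$ over type profiles. Each starts with a uniform $z_0\in Z_0$ and independent uniform labels $\gamma_1,\dots,\gamma_{m-1}$. Write $\nu_k=(\gamma_1,\dots,\gamma_{k-1})$, and let $z_k=(u_k,j_k)$ be the result of the $k$th step, taken from $z_{k-1}$.

- Lottery $0$ takes $m$ bad steps. Each agent $k\in S$ receives $(\nu_k,u_k)$.
- Lottery $h\ge1$ takes $h-1$ bad steps and then one good step. Each agent $k\le h$ receives $(\nu_k,u_k)$. Agents $h+1,\dots,m$ receive the partner types of $(\nu_h,u_h)$.

For each $h$ and each profile $t$ in the support of lottery $h$, create a main edge whose weight is $\phi_h$ times the probability of $t$. These edges have the required load.

A main type of agent $k$ has probability $p_k=1/(\Gamma^{k-1}|U_k|)$ in lotteries $0,k,\dots,m$, and does not occur in the others. Each of its partners occurs only in lottery $k$, together with it.

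*Step 3: gains.* Fix a strategy profile $\sigma$. For a node $\nu$ of level $k$, define $a_\nu:Z_{k-1}\to[0,1]$ recursively by
$$a_\varnothing=1,\qquad a_{\nu\gamma}(u,j)=\sigma(\nu,u)\,a_\nu(b_j(u)).\tag{C.2}$$
In lotteries $0,k,\dots,m$, the number $a_\nu(z)$ is the probability that agents $1,\dots,k-1$ all accept, given $\nu_k=\nu$ and $z_{k-1}=z$. For $h\in\{0,k,\dots,m\}$, let $c_\nu^h(z)$ be the probability that agents $k,\dots,m$ all accept in lottery $h$, under the same conditioning.

If $k<m$ and $h\in\{0,k+1,\dots,m\}$, let $\bar c^h_\nu$ be the average of $c^h_{\nu\gamma}$ over all labels $\gamma$. If $k=m$, let $\bar c^0_\nu=1$. Let $\rho(\nu,u)$ be the probability that all partners of $(\nu,u)$ accept, which is $1$ if $k=m$. Then
$$\begin{aligned}c^k_\nu(z)&=E_{\text{good step from }z}\big[\sigma(\nu,u)\rho(\nu,u)\big],\\ c^h_\nu(z)&=E_{\text{bad step from }z}\big[\sigma(\nu,u)\bar c^h_\nu(u,j)\big]\qquad(h=0\text{ or }h>k).\end{aligned}\tag{C.3}$$

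The gain of $(\nu,u)$ from main edges is $p_ka_*F(\nu,u)$. Here $a_*\in[0,1]$ is the probability that the single types of the agents outside $S$ all accept, and
$$F(\nu,u)=\frac1d\sum_{j=1}^d\Big[H_{kk}\rho(\nu,u)a_\nu(g_j(u))+a_\nu(b_j(u))\Big(-B_k\bar c^0_\nu(u,j)+\sum_{h>k}H_{kh}\bar c^h_\nu(u,j)\Big)\Big].\tag{C.4}$$

*Step 4: orders.* Associate with label $\gamma$ the grid
$$\Theta_\gamma=\{(l+\gamma/\Gamma)/d:\ l=0,\dots,d-1\}.$$
The *reading* $[s]_\gamma$ of $s\in[0,1]$ is the largest element of $\Theta_\gamma\cup\{0\}$ that does not exceed $s$. Thus $0\le s-[s]_\gamma\le1/d$.

Define $\hat a_\nu$ by the recursion (C.2), with $[\sigma(\nu,u)]_\gamma$ in place of $\sigma(\nu,u)$. Then $|\hat a_\nu-a_\nu|\le m/d$. A list $u$ is *balanced* at $\nu$ if
$$\Big|\frac1d\sum_j\big(\hat a_\nu(g_j(u))-\hat a_\nu(b_j(u))\big)\Big|\le d^{-1/3}.$$
For a balanced list,
$$\frac1d\sum_j\big(a_\nu(g_j(u))-a_\nu(b_j(u))\big)=o(1).\tag{C.5}$$

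We next assign a *target set* $A_\nu\subset Z_{k-1}$ to each node of level $k$, starting with the empty set at the root. Given $A_\nu$, a list is *called* at $\nu$ if exactly one of its $2d$ entries lies in $A_\nu$, and that entry is a bad entry. For $k<m$, a list $u$ is an *offender* for label $\gamma$ if it is balanced, is not called, and has $[\sigma(\nu,u)]_\gamma>0$. Fix an ordering of $U_k$, and let
$$A_{\nu\gamma}=\begin{cases}\{u^*\}\times\{1,\dots,d\}&\text{if }u^*\text{ is the first offender for }\gamma,\\ \{(u,j): u\text{ is called and }b_j(u)\in A_\nu\}&\text{if there is no offender for }\gamma.\end{cases}\tag{C.6}$$
In the first case, $A_{\nu\gamma}$ is a fraction $1/|U_k|\le4^{-d}$ of $Z_k$. In the second, its fraction is at most that of $A_\nu$ in $Z_{k-1}$. So every target set is a fraction at most $4^{-d}$ of the set that contains it.

Order the main type $(\nu,u)$ to accept if and only if $u$ is called at $\nu$. For $\nu=(\gamma_1,\dots,\gamma_{k-1})$, this is a function of the results of the tests
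$$\big((\nu_h,u'),\tau\big),\qquad h<k,\quad u'\in U_h,\quad\tau\in\Theta_{\gamma_h}.$$
Order every partner to reject, with no tests. Give each main type of agent $k$, and each of its partners, the tolerance $\kappa p_k$. The tolerances sum to $\kappa m(m+1)/2\le\kappa n^2$. Apply Lemma A with $\zeta=1/(2d\Gamma)$. The added edges are the auxiliary edges, and their load is at most $\varepsilon$.

*Step 5: estimates.* Suppose, for a contradiction, that $\sigma$ is an equilibrium with an active main edge. Call a node *clear* if all the tests just listed for it are clear. The root is clear.

The grids are disjoint, and their union has spacing $2\zeta$. Each number $\sigma(\nu,u)$ therefore spoils a test for at most one label. It follows that at most a fraction $|U_k|/\Gamma\le1/d$ of the children of a clear node are not clear.

At a clear node $\nu$, Lemma A gives
$$\begin{aligned}&u\text{ is called and }F(\nu,u)\ge-\kappa&&\Longrightarrow\quad\sigma(\nu,u)=1,\\ &u\text{ is not called and }F(\nu,u)\le\kappa&&\Longrightarrow\quad\sigma(\nu,u)=0.\end{aligned}\tag{C.7}$$
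A partner of $(\nu,u)$ gains at most $p_kH\sigma(\nu,u)$ from main edges. So, for $k<m$,
$$\sigma(\nu,u)\le\kappa/H\quad\Longrightarrow\quad\rho(\nu,u)=0.\tag{C.8}$$

We also use two facts about a step from a fixed $z\in Z_{k-1}$.

(a) *The list produced is balanced at $\nu$ with probability at least $1-d^{-1/3}$.* Given the position of $z$ in the list, the $d$ differences in the definition of balance are independent and bounded by $1$ in absolute value. All but at most one of them have mean zero. Their average thus has second moment at most $1/d$, and Chebyshev's inequality applies.

(b) *With probability at least $1-2d\,4^{-d}$, the list produced is called if and only if the step is bad and $z\in A_\nu$.* This equivalence holds whenever none of the $2d-1$ randomly drawn entries lies in $A_\nu$.

*Step 6: induction.* We show by downward induction on $k$ that, for large $d$, the following hold at every clear node $\nu$ of level $k$.

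(I) Every balanced list $u$ has $\sigma(\nu,u)=1$ if it is called, and $\sigma(\nu,u)=0$ otherwise.

(II) For every $z\in Z_{k-1}$, we have $c^0_\nu(z)=1_{A_\nu}(z)+o(1)$, and $c^h_\nu(z)=o(1)$ for all $h\ge k$.

Let $k=m$. By (C.1), (C.4) and (C.5), every balanced list has $F(\nu,u)=o(1)$. So (C.7) gives (I). Then (a), (b) and (C.3) give (II).

Now let $k<m$, and assume (II) at level $k+1$. Since all but a fraction $1/d$ of the children of $\nu$ are clear,
$$\bar c^h_\nu=o(1)\quad\text{for all }h>k.\tag{C.9}$$

Consider a list $u$ that is not called. If $\sigma(\nu,u)\le\kappa/H$, then (C.4), (C.8) and (C.9) give $F(\nu,u)\le o(1)$, and (C.7) gives $\sigma(\nu,u)=0$. Thus $\sigma(\nu,u)$ is either zero or greater than $\kappa/H>1/d$. Under every label, its reading is therefore positive exactly when $\sigma(\nu,u)>0$.

It follows that all labels have the same offenders, so all children of $\nu$ have the same target set $A'$. The induction hypothesis now yields
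$$\bar c^0_\nu=1_{A'}+o(1).\tag{C.10}$$

Suppose that an offender exists, and let $u^*$ be the first one. Then $(u^*,j)\in A'$ for every $j$. Using (C.4), (C.5), (C.9), (C.10) and $H_{kk}\le B_k$, we obtain
$$F(\nu,u^*)\le\frac{B_k}d\sum_j\big(a_\nu(g_j(u^*))-a_\nu(b_j(u^*))\big)+o(1)=o(1).$$
By (C.7), $\sigma(\nu,u^*)=0$, which is impossible for an offender. Hence there is no offender. Every balanced list that is not called rejects, and $A'$ is given by the second line of (C.6).

If $u$ is called, then $(u,j)\in A'$ for exactly one $j$. Dropping the nonnegative terms of (C.4) and using (C.10) gives $F(\nu,u)\ge-H/d+o(1)$. So $\sigma(\nu,u)=1$ by (C.7). This proves (I).

For (II), we combine (I) with (a) and (b). With probability $1-o(1)$, a bad step from $z\in A_\nu$ produces a pair $(u,j)\in A'$ with $\sigma(\nu,u)=1$. With probability $1-o(1)$, any other step produces a list with $\sigma(\nu,u)=0$. Substituting into (C.3) and using (C.9) and (C.10) proves (II). There are at most $n$ levels and the error bounds do not depend on $\sigma$, so one large $d$ serves for all levels and all equilibria.

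At the root, every list is balanced and none is called. By (I), every main type of agent 1 rejects. Every main edge contains such a type, so no main edge is active. This is the required contradiction. ∎

*Proof of Proposition 2.* Let $y=1_M-\sum_ir_i$, where the $r_i$ satisfy (3). For each set $S$ of agents, let $\Omega_S$ be the event that exactly the agents in $S$ have negative values. On $\Omega_\emptyset\setminus M$, redefine $r_i$ to be $1$ for the first agent $i$ with $v_i=0$. Then $y+\sum_ir_i=1_{\Omega_\emptyset}$, and we still have $E[v_ir_i]\le\ell_i$.

For each nonempty $S$ with $P(\Omega_S)>0$, put
$$\phi_0^S=1_{\Omega_S},\qquad\phi_i^S=\frac{E[v_i^-1_{\Omega_S}]}{\ell_i}\,r_i\quad(i\in S).$$
These functions satisfy the hypotheses of Lemma B. Their sum over all $S$ and all indices is $1-y$ almost surely.

Apply Lemma B to each $S$ with $\varepsilon/2^n$ in place of $\varepsilon$, and take the union of the resulting networks on disjoint sets of types. Its load is at most $1+\varepsilon$. Divide all weights by $1+\varepsilon$, and assign the remaining probability to one profile of new types. This is an information structure.

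Each of its equilibria restricts to an equilibrium of every component network, so no main edge is active. Therefore, almost surely,
$$x\le1-\frac{1-y}{1+\varepsilon}\le y+\varepsilon.\qquad∎$$

## Appendix D. Proof of Proposition 3 and its corollaries

Write $D(\lambda)$ for the expression maximized in (4).

*Proof of Proposition 3.* Suppose that values are common. Under any information structure, a profile maximizing $E[v_1x]$ is an equilibrium (McLennan, 1998). Its outcome satisfies $E[v_1(1-x)]\le0$, so it belongs to $X$. Since no trade is also an equilibrium outcome, (A.1) gives $V(w)\ge W(w)$. Lemma 1 gives the reverse inequality.

Suppose that values are not common. For $x$ and $y$ as in Proposition 1,
$$E[wx]=E\Big[\Big(w-\sum_i\alpha_iv_i\Big)x\Big]+\sum_i\alpha_iE[v_ix]\ge E[wy].$$
Conversely, $w\ge0$ on $M$, and every residual vanishes outside $M$. Under the information structure of Proposition 2, every equilibrium thus satisfies
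$$E[wx]\le E[w^+(y+\varepsilon)]=E[wy]+\varepsilon E[w^+].$$
This proves the first equality in (4). The expectation constraints in (3) hold strictly at $r=0$. The second equality then follows from the duality theorem in Appendix A and pointwise minimization. ∎

*Proof of Corollary 4.* Cases (i) and (iii) follow from Proposition 3 and Lemma 1. Assume from now on that values are not common. Outside $M$,
$$\min_i\lambda_iv_i=-\max_i\lambda_iv_i^-.\tag{D.1}$$
In case (ii), the right side equals $-\sum_i\lambda_iv_i^-$ almost surely. The expectation in (2) is then at most $D(\lambda)$, so $W(w)\le V(w)$.

Now suppose that (ii) and (iii) both fail. If $V(w)=0$, then $V(w)<W(w)$. Otherwise, take $\lambda$ with $D(\lambda)=V(w)>0$. Every $\lambda_i$ is positive, since otherwise the first term of $D(\lambda)$ would vanish.

There is no $i$ such that $w>\lambda_iv_i$ throughout $M$. If there were, dominated convergence would show that $c\mapsto D(c\lambda)$ has right derivative $D(\lambda)>0$ at $c=1$, contradicting maximality. Since $w\ge\sum_j\alpha_jv_j$, it follows that $\lambda\ge\alpha$. It also follows that $\lambda_i=\alpha_i$ requires $\alpha_j=0$ for all $j\ne i$. Hence $\lambda_j>\alpha_j$ for all but at most one $j$.

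Outside $M$, we have $w\ge-\sum_j\alpha_jv_j^-$. Together with (D.1), this gives
$$\min\{w,\lambda_1v_1,\dots,\lambda_nv_n\}\ge-\sum_j\lambda_jv_j^-,$$
with strict inequality whenever at least two agents have negative values. That event has positive probability, so $W(w)>D(\lambda)=V(w)$. ∎

*Proof of Corollary 5.* If (5) holds, then $D\le0$, so $V(w)=0$. If (5) fails at $\lambda$, then monotone convergence gives
$$\lim_{c\downarrow0}\frac{D(c\lambda)}c=E\big[\min_i\lambda_iv_i^+\big]-\sum_i\lambda_i\ell_i>0,$$
so $V(w)>0$. ∎

## Appendix E. Proof of Proposition 6

Appendix A shows that no veto mechanism guarantees more than $W(w)$. Under the minimum rule, it is an equilibrium for everyone to name zero. By (A.1), it remains to find an equilibrium with outcome in $X$ under every information structure.

Fix an information structure, and consider the rule $Q_k$ in (6). Treat each type as a player. There are finitely many players, with compact metric action spaces and continuous payoffs. Such a game has a mixed equilibrium (Glicksberg, 1952). Take any one.

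Write $s_i=1-m_i$ and $N_k(s)=(n^{-1}\sum_is_i^k)^{1/k}$, so that $Q_k=1-N_k$. Define
$$\beta_i^k(s)=N_k(s)\,\frac{s_i^k}{\sum_js_j^k},\qquad\beta_i^k(0)=0.$$
These functions are nonnegative and sum to $1-Q_k$.

Suppose that agent $i$ replaces each realized $s_i$ by $(1-h)s_i$, where $h\in(0,1)$. The resulting increase in $Q_k$, divided by $h$, lies in $[0,1]$ and converges to $\beta_i^k(s)$ as $h\downarrow0$. Let $\bar\beta^k_i(t)$ be the equilibrium expectation of $\beta_i^k$ at the type profile $t$, and put $r_i^k=\sum_t\pi(t|\cdot)\bar\beta_i^k(t)$. The deviation is not profitable, so dominated convergence gives
$$E[v_ir_i^k]\le0.\tag{E.1}$$
The equilibrium outcome is $x^k=1-\sum_ir_i^k$, which therefore belongs to $X$.

Let $k\to\infty$ along a subsequence on which the mixed strategy of every type converges weakly and each of the finitely many numbers $\bar\beta_i^k(t)$ converges. We have
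$$0\le Q_k(m)-\min_im_i\le1-n^{-1/k}.$$
Payoffs thus converge uniformly to the continuous payoffs of the minimum rule, so the limit strategies form an equilibrium of that rule. Its outcome is $x=\lim_kx^k=1-\sum_ir_i$, where $r_i=\lim_kr_i^k\ge0$. Inequality (E.1) passes to the limit, so $x\in X$. ∎

## References

Bergemann, D., Morris, S., 2016. Bayes correlated equilibrium and the comparison of information structures in games. Theoretical Econ. 11, 487–522.

Brooks, B., Du, S., 2021. Optimal auction design with common values: an informationally robust approach. Econometrica 89, 1313–1360.

Brooks, B., Du, S., 2024. On the structure of informationally robust optimal mechanisms. Econometrica 92, 1391–1438.

Carroll, G., 2016. Informationally robust trade and limits to contagion. J. Econ. Theory 166, 334–361.

Chen, X., Deng, X., Teng, S.-H., 2009. Settling the complexity of computing two-player Nash equilibria. J. ACM 56, Article 14.

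Daskalakis, C., Goldberg, P. W., Papadimitriou, C. H., 2009. The complexity of computing a Nash equilibrium. SIAM J. Comput. 39, 195–259.

Du, S., 2018. Robust mechanisms under common valuation. Econometrica 86, 1569–1588.

Durvasula, N., Roughgarden, T., 2026. The price of anarchy in markets for lemons. arXiv:2611.14858.

Feddersen, T., Pesendorfer, W., 1998. Convicting the innocent: the inferiority of unanimous jury verdicts under strategic voting. Am. Polit. Sci. Rev. 92, 23–35.

Glicksberg, I. L., 1952. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. Proc. Am. Math. Soc. 3, 170–174.

Kajii, A., Morris, S., 1997. The robustness of equilibria to incomplete information. Econometrica 65, 1283–1309.

Kartik, N., Zhong, W., 2026. Lemonade from lemons: information design and adverse selection. Theoretical Econ. 21, 281–324.

Luenberger, D. G., 1969. Optimization by Vector Space Methods. Wiley.

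McLennan, A., 1998. Consequences of the Condorcet jury theorem for beneficial information aggregation by rational agents. Am. Polit. Sci. Rev. 92, 413–418.

Morris, S., Oyama, D., Takahashi, S., 2024. Implementation via information design in binary-action supermodular games. Econometrica 92, 775–813.

Morris, S., Shin, H. S., 2012. Contagious adverse selection. Am. Econ. J. Macroecon. 4, 1–21.

Oyama, D., Takahashi, S., 2020. Generalized belief operator and robustness in binary-action supermodular games. Econometrica 88, 693–726.
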